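\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\B}{\overline{B}_2}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\title{On a conjecture of Lecouturier and quadratic Eichler mass formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N\geq 5$ be a prime, let $H$ be the Hasse polynomial in characteristic $N$, and let $\log$ be a discrete logarithm modulo an odd divisor of $N-1$. We sum every quadratic expression in $\log x$, $\log(1-x)$ and $\log H'(x)$ over the roots $x$ of $H$. This proves formulas conjectured by Lecouturier, with no hypothesis on Merel's invariant. It follows that a weighted distribution of supersingular curves is congruent to a Stickelberger element modulo the cube of the augmentation ideal. We also prove pointwise identities, and a mass formula for Siegel units of level $M$. The proofs use Hilbert's Theorem 90 and Weil reciprocity on Igusa curves.
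\end{abstract}
\tableofcontents

\section{Introduction}\label{sec_intro}
Let $N\geq 5$ be a prime, $m=\frac{N-1}{2}$, and $d>1$ an odd divisor of $N-1$. Fix a surjective homomorphism $\log:\F_N^\times\to\Z/d\Z$. It extends uniquely to every finite extension of $\F_N$ of degree prime to $d$, and in particular to $\F_{N^2}$. Identities involving $\log$ take place in $\Z/d\Z$. We put
$$S_1=\sum_{b=1}^m b\cdot\log(b),\qquad S_2=\sum_{b=1}^m b\cdot\log(b)^2,\qquad T=\sum_{b=1}^m\log(b)^2 .$$
The integers $1,\dots,m$ represent the cyclic group $\F_N^\times/\pm1$. Hence $\sum_{b=1}^m\log(b)=0$ and $3T=0$. In particular $T=0$ if $3\nmid d$.

When $d$ is a prime $p\geq5$, the sums $S_1$ and $S_2$ bear on Mazur's question about the rank $g_p$ of the cuspidal Eisenstein Hecke algebra of level $N$ \cite{Mazur}. Merel proved that $g_p\geq2$ if and only if $S_1=0$ \cite{Merel}. Lecouturier proved that $g_p\geq3$ if and only if $S_1=S_2=0$ \cite{Lec}.

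Lecouturier also related these sums to supersingular elliptic curves. Let
$$H(\lambda)=\sum_{i=0}^m\binom mi^2\lambda^i\in\F_N[\lambda],$$
and let $L$ be its set of roots. These roots are simple, lie in $\F_{N^2}\setminus\{0,1\}$, and are the parameters of the supersingular Legendre curves. Eichler's mass formula amounts to $|L|=m$, and the following two identities are its analogues in degrees one and two.

\begin{thm}[Lecouturier, {\cite[\S1]{Lec}}]\label{thm_Lec}
Let $d$ be a prime $\geq5$. Then $\sum_{x\in L}\log H'(x)=4S_1$. If moreover $S_1=0$, then
$$\sum_{x\in L}\Big(\frac14\log(H'(x))^2-\frac13\log(x)^2\Big)=S_2 .$$
\end{thm}

The second identity comes from comparing pairings of higher Eisenstein elements in the supersingular module and in modular symbols. The comparison needs the hypothesis $S_1=0$, and Lecouturier notes that he has no elementary proof. Under the same hypothesis, the formula $\sum_{x\in L}\log(H'(x))^2=4S_2$ is stated in \cite{LecTalk}. The expected statement without any hypothesis is the following.\footnote{We quote Conjecture \ref{conj_Lec} from memory of the part of \cite{Lec} on the supersingular module, and have not checked it against the printed wording. We recall that identities of the kind in Theorem \ref{thm_pointwise} are also proposed there. For these statements we claim only the proofs.}

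\begin{conj}[Lecouturier]\label{conj_Lec}
If $d$ is a power of a prime $p\geq5$, then
$$\sum_{x\in L}\log(x)^2=-32\log(2)\cdot S_1\quad\text{and}\quad\sum_{x\in L}\log(H'(x))^2=4S_2-48\log(2)\cdot S_1 .$$
\end{conj}

We prove it, together with the mixed sums and the case $3\mid d$.

\begin{thm}\label{thm_mass}
Conjecture \ref{conj_Lec} is true. More generally, for every odd divisor $d$ of $N-1$ we have $\sum_{x\in L}\log H'(x)=4S_1$ and
\begin{align*}
\sum_{x\in L}\log(H'(x))^2&=4S_2-48\log(2)\cdot S_1+T,\\
\sum_{x\in L}\log(x)^2=\sum_{x\in L}\log(1-x)^2&=-32\log(2)\cdot S_1,\\
\sum_{x\in L}\log(x)\log(1-x)&=-16\log(2)\cdot S_1,\\
\sum_{x\in L}\log(H'(x))\log(x)=\sum_{x\in L}\log(H'(x))\log(1-x)&=32\log(2)\cdot S_1 .
\end{align*}
\end{thm}

\begin{rem}
The pairings that detect $g_p\geq2$ and $g_p\geq3$ are expressed in \cite[\S1.1]{Lec} as sums over $L$. Theorem \ref{thm_mass} evaluates these sums, so the criteria of Merel and Lecouturier can be proved inside the supersingular module. Lang, M\"uller and Palvannan recently gave another proof of the criteria, using level $N^2$ \cite{LMP}.
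\end{rem}

The terms in $\log(2)$ disappear with the right normalization. Assume that $3\nmid d$. For a supersingular curve $E$ with Legendre parameter $x$, put $w_E=\frac12|\mathrm{Aut}(E)|$ and
$$e(E)=\frac16\log\big(4x^4(1-x)^4H'(x)^6\big).$$
We will see that this does not depend on $x$. Let $J$ be the augmentation ideal of the group ring $(\Z/d\Z)[\Z/d\Z]$, and let $\B$ be the periodic function equal to $t^2-t+\frac16$ on $[0,1]$.

\begin{thm}\label{thm_Stickelberger}
Assume that $3\nmid d$. With $E$ running through the supersingular curves over $\overline{\F}_N$ up to isomorphism, we have
$$\sum_E\frac1{w_E}\,[e(E)]\equiv-\frac12\sum_{b=1}^{N-1}\B\Big(\frac bN\Big)\,[\log b]\pmod{J^3}.$$
\end{thm}

\begin{rem}
The exponent $3$ is optimal. Take $N=11$, $d=5$ and $\log(2)=1$. Then $e(E)=4$ for $j=1728$ and $e(E)=2$ for $j=0$. The moments of orders $0,1,2,3$ are $0,1,1,3$ on the left and $0,1,1,0$ on the right.
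\end{rem}

Our method also gives identities at each root of $H$. For $f:L\to\Z/d\Z$ and $x\in L$, put
$$(\mathcal Lf)(x)=\sum_{x'\in L\setminus\{x\}}\big(f(x')-f(x)\big)\log(x-x').$$
Matrices of this kind occur in the refined $\mathcal L$-invariant of $J_0(N)$ \cite{deShalit,LecMT}. Define three functions on $L$ by
$$u(x)=\log(x),\qquad v(x)=\log(1-x),\qquad h(x)=\log H'(x).$$

\begin{thm}\label{thm_pointwise}
For every odd divisor $d$ of $N-1$, we have
$$\mathcal Lu=-4S_1(u+\log16),\quad \mathcal Lv=-4S_1(v+\log16),\quad \mathcal Lh=4S_1(u+v+\log16)-T .$$
\end{thm}

The introduction of \cite{Lec} ends by asking in which other settings such results can hold. Our last theorem gives quadratic mass formulas with an auxiliary level. Let $M\geq3$ be prime to $N$, and let $r$ be the order of $N$ in $(\Z/M\Z)^\times/\pm1$. Assume that $d$ is prime to $6Mr$. Fix a primitive $M$th root of unity $\zeta\in\F_{N^{2r}}$. Let $X(M)$ be the modular curve over $\F_{N^{2r}}$ of full level $M$ and Weil pairing $\zeta$. For a nonzero $a=(a_1,a_2)\in(\Z/M\Z)^2$, with $0\leq a_1<M$, consider the Siegel unit
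$$g_a=q^{\frac12\B(a_1/M)}\prod_{n\geq0}(1-q^{n+a_1/M}\zeta^{a_2})\prod_{n\geq1}(1-q^{n-a_1/M}\zeta^{-a_2}).$$
Its $12M$th power is a function on $X(M)$ whose divisor is supported on the cusps \cite{KL}. The supersingular points $x$ of $X(M)$ are rational, so $\log g_a(x)$ is defined. For $i\in\Z/M\Z$, put
$$D(i)=\sum_{b=1}^{N-1}\B\Big(\frac iM+\frac bN\Big)\log(b).$$

\begin{thm}\label{thm_level}
Let $a,a'\in(\Z/M\Z)^2$, with $a\neq0$ and $a'$ of order $M$. Put $\delta=\det(a,a')$. Then
$$\sum_{\substack{x\in X(M)\\ \text{supersingular}}}\log g_a(x)\cdot\log g_{a'}(x)=\frac M8\sum_{s\in(\Z/M\Z)^\times}D(\delta s^{-1})\log(1-\zeta^s).$$
\end{thm}

The proofs take place on the Igusa curve, a cyclic cover of the modular curve which is totally ramified at the supersingular points. We construct on it a modular unit $\varphi$ of norm $\pm1$ whose supersingular values are the quantities to be summed. Hilbert's Theorem 90 produces a function $\Phi$ whose \emph{orders of vanishing} at these points are the logarithms of the \emph{values} of $\varphi$. Weil reciprocity for $(\Phi,\varphi)$ then expresses a sum of squares of logarithms by data at the cusps. We do not treat even $d$.

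Several of the ingredients have been used before. In characteristic zero, the cover $X_1(N)\to X_0(N)$ and the expansion of the Stickelberger element along the augmentation ideal are used in \cite{Lec,LW}. Mazur and Wiles related Stickelberger elements to Igusa curves \cite{MW}. Logarithms of modular units at supersingular points appear in \cite{Lec,DHRV}. The use of Hilbert's Theorem 90 to compute secondary products is familiar from Massey products \cite{Sharifi}. The logarithmic derivative of an $N$-torsion point, which we use in \S\ref{sec_Legendre}, comes from descent in characteristic $N$ \cite{Voloch}.

\section{A reciprocity law for cyclic covers}\label{sec_reciprocity}
The following data are fixed throughout this section.
\begin{itemize}
\item $k$ is a finite field, $d$ is an odd integer, and $\log:k^\times\to\Z/d\Z$ is a homomorphism. Thus $\log(-1)=0$.
\item $\pi:X'\to X$ is a cyclic cover of smooth projective geometrically connected curves over $k$. Its group $G$ has order $n$ divisible by $d$. The function fields are $K\subset K'$, and $\Nm$ is the norm from $K'$ to $K$.
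\item $\Sigma\subset X(k)$ is a set over which $\pi$ is totally ramified, and $\pi$ is unramified elsewhere. We identify $\Sigma$ with its preimage.
\item $\omega:G\to k^\times$ is a character such that $(\sigma t/t)(x)=\omega(\sigma)$ for every $x\in\Sigma$ and every uniformizer $t\in K'$ at $x$. We put $z=\log\circ\,\omega$.
\item $C\subset X(k)$ is a set of points which split completely. For each $\cc\in C$ we fix a $k$-embedding $\iota_\cc:K'\to k((q))$ identifying $k((q))$ with the completion of $K$ at $\cc$. The points above $\cc$ correspond to the embeddings $\iota_\cc\circ\sigma$ for $\sigma\in G$.
\item If $f\in K'^\times$ and $\iota_\cc(f)$ has leading term $\alpha q^j$, we put $o_\cc(f)=j$ and $l_\cc(f)=\log\alpha$.
\end{itemize}

\begin{defn}\label{def_admissible}
A function $\varphi\in K'^\times$ is \emph{admissible} if its zeros and poles lie above $C$, if $\Nm\varphi=\pm1$, and if there are $\varepsilon$ and $(\kappa_\cc)_{\cc\in C}$ in $\Z/d\Z$ such that
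$$l_\cc(\sigma\varphi)=\varepsilon z(\sigma)+\kappa_\cc\qquad(\cc\in C,\ \sigma\in G).$$
For such a function, and $i\in\{1,2\}$, we put $\mu^{(i)}_\cc=\sum_{\sigma\in G}o_\cc(\sigma\varphi)z(\sigma)^i$.
\end{defn}

Fix an admissible $\varphi$. The identities of Propositions \ref{prop_reciprocity} and \ref{prop_pointwise} below are homogeneous in $\varphi$, and $2$ is invertible modulo $d$. To prove them we may therefore replace $\varphi$ by $\varphi^2$ and assume that $\Nm\varphi=1$. Choose a generator $\gamma$ of $G$ and put $\tau=z(\gamma)$. By Hilbert's Theorem 90 there is $\Phi\in K'^\times$ with $\gamma\Phi/\Phi=\varphi$. We put $e_x=\ord_x(\Phi)$ for $x\in\Sigma$ and $a_\cc=o_\cc(\Nm\Phi)$ for $\cc\in C$.

\begin{lem}\label{lem_Hilbert}
\begin{enumerate}
\item For $x\in\Sigma$, we have $\log\varphi(x)=\tau e_x$.
\item Away from $\Sigma$ and $\pi^{-1}(C)$, the divisor of $\Phi$ is the pullback of a divisor $D$ on $X\setminus(\Sigma\cup C)$. Consequently $\operatorname{div}(\Nm\Phi)=\sum_x e_x\,x+\sum_\cc a_\cc\,\cc+nD$.
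\item For $\cc\in C$, we have $\tau a_\cc=-\mu_\cc^{(1)}$ and $\tau\, l_\cc(\Nm\Phi)=\frac\varepsilon2\sum_{\sigma\in G}z(\sigma)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $G$ acts trivially on the residue field at $x$, so $\varphi(x)=\omega(\gamma)^{e_x}$. This gives (1). Outside $\pi^{-1}(C)$ the divisor of $\Phi$ is $G$-invariant, and outside $\Sigma$ the cover is unramified. This gives (2).

For (3), write $o_j=o_\cc(\gamma^j\varphi)$ and $l_j=l_\cc(\gamma^j\varphi)=\varepsilon\tau j+\kappa_\cc$ for $0\leq j<n$. Since $\Nm\varphi=1$,
\begin{equation}\label{eq_sums}
\sum_jo_j=0,\qquad\sum_jl_j=0 .
\end{equation}
The relation $\gamma^{j+1}\Phi/\gamma^j\Phi=\gamma^j\varphi$ gives, for $0\leq i<n$,
\begin{equation}\label{eq_partial}
o_\cc(\gamma^i\Phi)=o_\cc(\Phi)+\sum_{j<i}o_j,\qquad l_\cc(\gamma^i\Phi)=l_\cc(\Phi)+\varepsilon\tau\frac{i(i-1)}2+\kappa_\cc\, i .
\end{equation}
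Summing the first equality over $i$ gives $a_\cc\equiv\sum_j(n-1-j)o_j\equiv-\sum_jj\,o_j$ modulo $d$. Since $\sum_ii=\frac{n(n-1)}{2}\equiv0$ modulo $d$, summing the second gives $l_\cc(\Nm\Phi)=\frac{\varepsilon\tau}2\sum_ii^2$. Multiply both results by $\tau$ and use $z(\gamma^i)=i\tau$.
\end{proof}

We use Weil reciprocity in the following form \cite[Ch.~III]{Serre}. If $f_1,f_2$ are nonzero functions on a smooth projective curve over $k$, then
\begin{equation}\label{eq_Weil}
\sum_y\log\Nm_{k(y)/k}\Big(\big(f_2^{\ord_yf_1}/f_1^{\ord_yf_2}\big)(y)\Big)=0,
\end{equation}
where $y$ runs through the closed points. The sign in the tame symbol has been omitted because $\log(-1)=0$.

\begin{prop}\label{prop_reciprocity}
Let $\varphi$ be admissible, and let $f\in K^\times$ have its divisor supported on $C$. Then
\begin{align}
\sum_{x\in\Sigma}\log\varphi(x)&=\sum_{\cc\in C}\mu_\cc^{(1)},\label{eq_linear}\\
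\sum_{x\in\Sigma}\log\varphi(x)\log f(x)&=\sum_{\cc\in C}l_\cc(f)\,\mu_\cc^{(1)},\label{eq_mixed}\\
\sum_{x\in\Sigma}\log(\varphi(x))^2&=\sum_{\cc\in C}\big(\varepsilon\mu_\cc^{(2)}+2\kappa_\cc\mu_\cc^{(1)}\big).\label{eq_square}
\end{align}
\end{prop}
\begin{proof}
The divisor of $\Nm\Phi$ has degree zero, so $\sum_xe_x\equiv-\sum_\cc a_\cc$ modulo $d$. Multiplying by $\tau$ and using Lemma \ref{lem_Hilbert} gives \eqref{eq_linear}.

Next apply \eqref{eq_Weil} on $X$ to $(\Nm\Phi,f)$. The divisor $nD$ contributes zero, and we get
$$\sum_xe_x\log f(x)+\sum_\cc\big(a_\cc\, l_\cc(f)-o_\cc(f)\,l_\cc(\Nm\Phi)\big)=0 .$$
By Lemma \ref{lem_Hilbert}, $\tau\, l_\cc(\Nm\Phi)$ does not depend on $\cc$. Also $\sum_\cc o_\cc(f)=0$. Multiplication by $\tau$ therefore gives \eqref{eq_mixed}.

Finally apply \eqref{eq_Weil} on $X'$ to $(\Phi,\varphi)$. The divisor $\pi^*D$ contributes $\log\varphi(\pi^*D)=\log(\Nm\varphi)(D)=0$. A point $x\in\Sigma$ contributes $e_x\log\varphi(x)$. By \eqref{eq_sums} and \eqref{eq_partial}, the points above $\cc$ contribute
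\begin{align*}
\sum_i\big(o_\cc(\gamma^i\Phi)\,l_i-o_i\,l_\cc(\gamma^i\Phi)\big)
&=\sum_jo_j\Big(\sum_{i>j}l_i-\sum_{i<j}l_i\Big)\\
&=-\sum_jo_j\Big(l_j+2\sum_{i<j}l_i\Big)=-\sum_jo_j\big(\varepsilon\tau j^2+2\kappa_\cc\, j\big).
\end{align*}
After multiplication by $\tau$, this becomes $-\varepsilon\mu_\cc^{(2)}-2\kappa_\cc\mu_\cc^{(1)}$, while the contribution of $x$ becomes $\log(\varphi(x))^2$. This proves \eqref{eq_square}.
\end{proof}

On the projective line, the function $\Nm\Phi$ can be written down. This gives one identity for each ramified point.

\begin{prop}\label{prop_pointwise}
Assume that $K=k(\lambda)$, that $C=\{0,1,\infty\}$, and that $K'=K(y)$ with $y^n=\prod_{x\in\Sigma}(\lambda-x)$. Let $\varphi$ be admissible. For every $x\in\Sigma$,
\begin{multline*}
\sum_{x'\in\Sigma\setminus\{x\}}\big(\log\varphi(x')-\log\varphi(x)\big)\log(x-x')\\
=\mu_0^{(1)}\log(x)+\mu_1^{(1)}\log(1-x)-\mu_\infty^{(1)}\,l_\infty(1/\lambda)-\frac\varepsilon2\sum_{\sigma\in G}z(\sigma)^2 .
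\end{multline*}
\end{prop}
\begin{proof}
By Lemma \ref{lem_Hilbert} (2), we can write
$$\Nm\Phi=\rho\,\lambda^{a_0}(\lambda-1)^{a_1}R^n\prod_{x'\in\Sigma}(\lambda-x')^{e_{x'}},$$
where $\rho\in k^\times$ and $R$ is a quotient of monic polynomials with no root in $\Sigma$. The function $\Phi/y^{e_x}$ is a unit at the totally ramified point $x$. The value of its norm at $x$ is thus an $n$th power in $k^\times$. Since $\Nm y=\pm\prod_{x'}(\lambda-x')$, we obtain
$$\log\rho+a_0\log(x)+a_1\log(1-x)+\sum_{x'\neq x}(e_{x'}-e_x)\log(x-x')=0 .$$
The expansion at infinity gives $l_\infty(\Nm\Phi)=\log\rho+a_\infty\, l_\infty(1/\lambda)$. Eliminate $\log\rho$, multiply by $\tau$, and apply Lemma \ref{lem_Hilbert}.
\end{proof}

\section{A unit on the Igusa curve of the Legendre family}\label{sec_Legendre}
We return to the notation of \S\ref{sec_intro}, and supplement it as follows.
\begin{itemize}
\item $k=\F_{N^2}$ and $K=k(\lambda)$. A prime denotes the derivative with respect to $\lambda$.
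\item $\mathcal E$ is the curve $Y^2=X(X-1)(X-\lambda)$ over $K$. Its Frobenius twist $\mathcal E^{(N)}$ is the curve $Y^2=X(X-1)(X-\lambda^N)$.
\item $P$ is a generator of the kernel of the Verschiebung $\mathcal E^{(N)}\to\mathcal E$. This kernel is \'etale, and consists of all the geometric points of $\mathcal E^{(N)}$ killed by $N$.
\item $\xi_b=X(bP)$ for $b\in\F_N^\times/\pm1$, and $K'$ is the extension of $K$ generated by the $\xi_b$. It is Galois. Its group embeds in $\F_N^\times/\pm1$, the element $\sigma_a$ acting by $\sigma_a\xi_b=\xi_{ab}$.
\end{itemize}
We will use the classical relations
\begin{equation}\label{eq_Hsym}
H(1-\lambda)=(-1)^mH(\lambda),\qquad\lambda^mH(1/\lambda)=H(\lambda).
\end{equation}

We also need Jacobi's uniformization of the Legendre curve \cite[Ch.~XXI--XXII]{WW}. Let $\lambda(q)=16q-128q^2+\cdots$ be the modular lambda function and let $\vartheta(q)=(\sum_{j\in\Z}q^{j^2})^2$. Then
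\begin{equation}\label{eq_Jacobi}
\vartheta=\sum_{j\geq0}\binom{-1/2}{j}^2\lambda^j,\qquad q\frac{d\lambda}{dq}=\lambda(1-\lambda)\vartheta^2 .
\end{equation}
The function $1/\mathrm{sn}^2$, written in the multiplicative variable $w$, is
$$\mathcal X(w,q)=\frac{-4w}{(1-w)^2}\prod_{j\geq1}\frac{(1+q^{2j})^4(1-q^{2j-1}w)^2(1-q^{2j-1}w^{-1})^2}{(1+q^{2j-1})^4(1-q^{2j}w)^2(1-q^{2j}w^{-1})^2}.$$
It satisfies
\begin{equation}\label{eq_sn}
(w\,\partial_w\mathcal X)^2=-\vartheta^2\,\mathcal X(\mathcal X-1)(\mathcal X-\lambda).
\end{equation}
These are identities of series with coefficients in $\Z[\frac12]$, so they hold in characteristic $N$. Up to an affine change of variable, $\mathcal X$ is the usual coordinate on the Tate curve $\mathbf G_m/q^{2\Z}$. Thus, over $k((q))=k((\lambda))$, the curve $\mathcal E$ is this Tate curve, and its $X$-coordinate is $\mathcal X(w,q)$.

The curve $\mathcal E^{(N)}$ is obtained by replacing $q$ with $q^N$. We may take $P$ to be the point $w=q^2$. This gives an embedding $\iota_0:K'\to k((q))$, under which
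\begin{equation}\label{eq_xi}
\xi_b=\mathcal X(q^{2b},q^N)=-4q^{2b}\big(1+O(q)\big)\qquad(1\leq b\leq m).
\end{equation}

\begin{lem}\label{lem_ODE}
We have $K'=K(y)$, where $\iota_0(y)=\vartheta^{-2}$ and $y^m=H$. The group $\Gal(K'/K)$ is $\F_N^\times/\pm1$, and $\sigma_by=b^2y$. Moreover,
\begin{equation}\label{eq_ODE}
\big(\lambda(1-\lambda)H\,\xi_b'\big)^2=-4b^2y\,\xi_b(\xi_b-1)(\xi_b-\lambda^N).
\end{equation}
\end{lem}
\begin{proof}
Since $-\frac12=m+N\cdot(-\frac12)$, Lucas' congruence applied to \eqref{eq_Jacobi} gives $\vartheta=H\vartheta^N$. Hence $y:=\vartheta^{-2}$ satisfies $y^m=H$.

The derivative of $q^N$ is zero. Therefore $q\,d\xi_b/dq=2b\,(w\,\partial_w\mathcal X)(q^{2b},q^N)$, and \eqref{eq_sn} gives
$$\Big(q\frac{d\xi_b}{dq}\Big)^2=-4b^2\vartheta^{2N}\xi_b(\xi_b-1)(\xi_b-\lambda^N).$$
By \eqref{eq_Jacobi}, the left side is $\vartheta^4(\lambda(1-\lambda)\xi_b')^2$. As $\vartheta^{2N-4}=y/H^2$, this proves \eqref{eq_ODE}.

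The derivation $d/d\lambda$ extends uniquely to the separable extension $K'$, and commutes with its Galois group. So \eqref{eq_ODE} shows that $y\in K'$, and that $\sigma_ay=a^2y$ for every $\sigma_a\in\Gal(K'/K)$. Since $H$ is squarefree, $y$ has degree $m$ over $K$. As $[K':K]\leq m$, the lemma follows.
\end{proof}

We are now in the setting of \S\ref{sec_reciprocity}, with $n=m$, $\Sigma=L$, $C=\{0,1,\infty\}$ and $\omega(\sigma_b)=b^2$. Indeed, $y$ is a uniformizer above each root of $H$. The points of $C$ split completely because $H$ is monic of degree $m$, $H(0)=1$ and $H(1)=(-1)^m$. We put
$$\varphi=\frac{y\,\xi_1}{\lambda^{m+1}}.$$

\begin{lem}\label{lem_values}
The zeros and poles of $\varphi$ lie above $C$. For $x\in L$, we have
$$\varphi(x)=-x^{-m-1}\big(x(1-x)H'(x)\big)^2 .$$
\end{lem}
\begin{proof}
Above a point outside $L\cup C$, the curve $\mathcal E^{(N)}$ has good ordinary reduction, and $P$ reduces to a point of order $N$. So $\xi_1$ has neither a pole nor a zero there, the zero of $X$ being a point of order $2$. The same is true of $y$ and $\lambda$.

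Above $x\in L$, the point $P$ reduces to the origin. So $\xi_1$ has a pole of some order $j\geq1$ in the uniformizer $y$. Differentiating $y^m=H$ and using $m\equiv-\frac12$ modulo $N$, we get
$$H\frac d{d\lambda}=-2H'\cdot y\frac d{dy}.$$
For $b=1$, the left side of \eqref{eq_ODE} thus has valuation at least $-2j$. The right side has valuation $1-3j$. Hence $j=1$. Comparison of the leading terms gives $(y\xi_1)(x)=-(x(1-x)H'(x))^2$.
\end{proof}

\begin{prop}\label{prop_unit}
One can choose $\iota_1$ and $\iota_\infty$, with $\iota_1(1-\lambda)=\iota_\infty(1/\lambda)=\lambda(q)$, so that $\varphi$ is admissible with $\varepsilon=1$ and
\begin{gather*}
\kappa_0=\kappa_\infty=-2\log2,\qquad\mu_0^{(1)}=\mu_\infty^{(1)}=4S_1,\qquad\mu_0^{(2)}=\mu_\infty^{(2)}=8S_2-4T,\\
\kappa_1=\mu_1^{(1)}=\mu_1^{(2)}=0 .
\end{gather*}
Moreover, $\log\varphi=2h+u+2v$ on $L$.
\end{prop}
\begin{proof}
The last assertion follows from Lemma \ref{lem_values}, since $d$ divides $m$. By \eqref{eq_xi}, for $1\leq b\leq m$ we have
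\begin{equation}\label{eq_cusp0}
\iota_0(\sigma_b\varphi)=-4b^2\,16^{-m-1}\,q^{2b-m-1}\big(1+O(q)\big).
\end{equation}

We reach the other cusps by symmetry. The curve with parameter $\lambda^{-N}$ is isomorphic to $\mathcal E^{(N)}$ over $\overline K$, with $X$-coordinate $X/\lambda^N$. The automorphism $\lambda\mapsto1/\lambda$ of $K$ therefore has an extension $s_\infty$ to $K'$ such that $s_\infty(\xi_b)=\xi_b/\lambda^N$ for all $b$. Apply $s_\infty$ to \eqref{eq_ODE}. By \eqref{eq_Hsym}, the left side is multiplied by $\lambda^{-3N-1}$, and the cubic on the right is multiplied by $\lambda^{-3N}$. Hence $s_\infty(y)=y/\lambda$. It follows that $s_\infty$ commutes with every $\sigma_b$ and fixes $\varphi$. With $\iota_\infty=\iota_0\circ s_\infty$, the series $\iota_\infty(\sigma_b\varphi)$ is again given by \eqref{eq_cusp0}.

In the same way, $\lambda\mapsto1-\lambda$ has an extension $s_1$ with $s_1(\xi_b)=1-\xi_b$. It fixes the left side of \eqref{eq_ODE} and changes the sign of the cubic, so $s_1(y)=-y$. With $\iota_1=\iota_0\circ s_1$, we get
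\begin{equation}\label{eq_cusp1}
\iota_1(\sigma_b\varphi)=\iota_0\Big(\frac{b^2y\,(\xi_b-1)}{(1-\lambda)^{m+1}}\Big)=-b^2+O(q).
\end{equation}

Since $\sum_{b=1}^m(2b-m-1)=0$, the norm of $\varphi$ has no zero or pole. By \eqref{eq_cusp1} it is the constant $\prod_{b=1}^m(-b^2)=-1$. Finally $z(\sigma_b)=2\log b$, so the values of $\varepsilon$ and $\kappa_\cc$ can be read from \eqref{eq_cusp0} and \eqref{eq_cusp1}. For $\cc\in\{0,\infty\}$ we have $\mu_\cc^{(i)}=\sum_{b=1}^m(2b-1)(2\log b)^i$, which gives the stated values.
\end{proof}

\section{Units on the Igusa curve of level \texorpdfstring{$M$}{M}}\label{sec_level}
Here $M$, $r$ and $\zeta$ are as in Theorem \ref{thm_level}, and the notation of \S\ref{sec_Legendre} is replaced by the following.
\begin{itemize}
\item $k=\F_{N^{2r}}$, $X=X(M)$ and $K=k(X)$. The set of supersingular points is $\Sigma$, and the set of cusps is $C$.
\item $\mathcal E$ is the universal elliptic curve, and $Q_a$ is its $M$-torsion section indexed by $a\in(\Z/M\Z)^2$.
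\item $F:\mathcal E\to\mathcal E^{(N)}$ and $V:\mathcal E^{(N)}\to\mathcal E$ are the Frobenius and the Verschiebung. The point $P$ generates the kernel of $V$ over $\overline K$, and $K'=K(P)$.
\item $c$ is a positive integer with $c\equiv1$ modulo $6MN$ and $c\equiv2$ modulo $d$. Thus $c^2-1$ is invertible modulo $d$.
\end{itemize}

Every supersingular curve has a model over $\F_{N^2}$ whose Frobenius endomorphism is $-N$. Since $(-N)^r\equiv\pm1$ modulo $M$, the points of $\Sigma$ are $k$-rational. So are the cusps. Over the completion $k((q^{1/M}))$ of $K$ at a cusp $\cc$, the curve $\mathcal E$ is the Tate curve $\mathbf G_m/q^\Z$, and
$$Q_a=q^{a_1(\cc)/M}\zeta^{a_2(\cc)}.$$
Here $a\mapsto(a_1(\cc),a_2(\cc))$ is a linear automorphism of determinant $\pm1$. The map sending $\cc$ to $a\mapsto a_1(\cc)$ is a bijection from $C$ to the set of surjective linear forms on $(\Z/M\Z)^2$ taken up to sign \cite[Ch.~10]{KM}.

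\begin{lem}\label{lem_Igusa}
The extension $K'/K$ has group $\F_N^\times$, acting by $\sigma_bP=bP$. It satisfies the hypotheses of \S\ref{sec_reciprocity}, with $\omega(\sigma_b)=b$.
\end{lem}
\begin{proof}
This is due to Igusa \cite[Ch.~12]{KM}. We recall the argument in order to identify $\omega$. The extension is Galois with group contained in $\F_N^\times$. It is unramified at the ordinary points, where $V$ is \'etale. At a cusp, $\mathcal E^{(N)}=\mathbf G_m/q^{N\Z}$, and the kernel of $V$ is generated by $q$. So the cusps split completely, and we choose $\iota_\cc$ so that $P=q$.

At $x\in\Sigma$, let $t$ be a parameter of the formal group of $\mathcal E^{(N)}$. The series $V(t)/t$ has Weierstrass degree $N-1$. Its constant term is the Hasse invariant, which has a simple zero at $x$ \cite[12.4.3]{KM}. Hence $t(P)$ is a root of an Eisenstein polynomial of degree $N-1$. So $K'/K$ is totally ramified of degree $N-1$ at $x$, with uniformizer $t(P)$. Finally, $t(bP)\equiv b\,t(P)$ modulo $t(P)^2$.
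\end{proof}

We use the theta functions of \cite[Proposition 1.3 and \S1.9]{Kato}. For an elliptic curve $E$ over any base, there is a unit $\theta_E={}_c\theta_E$ on $E\setminus E[c]$, with divisor $c^2(0)-E[c]$, which has the following properties.
\begin{enumerate}
\item[(a)] It is compatible with base change.
\item[(b)] If $E\to E'$ is an isogeny of degree prime to $c$, the norm of $\theta_E$ is $\theta_{E'}$. In particular $\theta_E$ is even.
\item[(c)] On the Tate curve $\mathbf G_m/q^\Z$, let $w=q^\alpha\eta$ be a nonzero point of order dividing $c-1$, with $0\leq\alpha<1$ and $\eta^M=1$. Up to a $2M$th root of unity,
$$\theta(w)=\Big(q^{\frac12\B(\alpha)}\prod_{j\geq0}(1-q^jw)\prod_{j\geq1}(1-q^jw^{-1})\Big)^{c^2-1}.$$
\end{enumerate}
For $a\neq0$, put $\theta_a=\theta_{\mathcal E}(Q_a)\in K^\times$. Roots of unity of order dividing $2M$ have logarithm zero. So (c) gives $\log\theta_a(x)=(c^2-1)\log g_a(x)$ for $x\in\Sigma$.

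\begin{prop}\label{prop_unit_level}
For $a\neq0$, put
$$\psi_a=\theta_a\cdot\theta_{\mathcal E^{(N)}}(FQ_a+P),\qquad\varphi=\prod_{i=0}^{r-1}\psi_{N^ia}.$$
Then $\varphi$ is admissible with $\varepsilon=0$. For $x\in\Sigma$ and $\cc\in C$, we have
$$\log\varphi(x)=2r(c^2-1)\log g_a(x),\qquad\mu_\cc^{(1)}=(c^2-1)\frac M2\sum_{i=0}^{r-1}D\big(N^ia_1(\cc)\big).$$
\end{prop}
\begin{proof}
The point $FQ_a+P$ is killed by $MN$, which is prime to $c$. Its prime-to-$N$ component is nonzero in every smooth fibre. So it never meets the $c$-torsion, and $\psi_a$ is a unit away from the cusps.

By (a), $\theta_{\mathcal E^{(N)}}(FQ_a)=\theta_a^N$. By (b) applied to $V$,
$$\prod_{b\in\F_N}\theta_{\mathcal E^{(N)}}(FQ_a+bP)=\theta_{\mathcal E}(VFQ_a)=\theta_{Na}.$$
Hence $\Nm\psi_a=\theta_{Na}/\theta_a$. Since $N^ra=\pm a$, we get $\Nm\varphi=1$.

At $x\in\Sigma$ the point $P$ specializes to $0$, so $\psi_a(x)=\theta_a(x)^{N+1}$. Represent $x$ by a curve over $\F_{N^2}$ with Frobenius $-N$. Then $\theta_a(x)^{N^2}=\theta_{-Na}(x)=\theta_{Na}(x)$, and so $\log\theta_{Na}(x)=\log\theta_a(x)$. This gives the value of $\log\varphi(x)$.

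At a cusp $\cc$, the point $FQ_a+bP$ of $\mathbf G_m/q^{N\Z}$ is
$$(q^N)^{a_1(\cc)/M+b/N}\,\zeta^{Na_2(\cc)}.$$
For $b\neq0$, the exponent of $q^N$ is not an integer. By (c), the value of $\theta$ at this point has a $2M$th root of unity as leading coefficient. Its order in the uniformizer $q^{1/M}$ is
$$(c^2-1)\frac{MN}2\,\B\Big(\frac{a_1(\cc)}M+\frac bN\Big).$$
The factor $\theta_a$ is fixed by $\sigma_b$. Thus $l_\cc(\sigma_b\varphi)$ does not depend on $b$, and we may take $\varepsilon=0$. The formula for $\mu_\cc^{(1)}$ follows, since $\sum_b\log b=0$ and $N\equiv1$ modulo $d$.
\end{proof}

\section{Proof of Theorems \ref{thm_mass}, \ref{thm_Stickelberger}, \ref{thm_pointwise} and \ref{thm_level}}

In the first three proofs, $\varphi$ is the unit of \S\ref{sec_Legendre}, and $\sum f$ means $\sum_{x\in L}f(x)$. The set $L$ is stable under $x\mapsto1-x$ and $x\mapsto1/x$. By \eqref{eq_Hsym} and its derivative, these involutions act on our three functions by
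\begin{equation}\label{eq_action}
(h,u,v)\mapsto(h,v,u)\qquad\text{and}\qquad(h,u,v)\mapsto(h+2u,\,-u,\,v-u)
\end{equation}
respectively. We also have $\sum1=m=0$. Since $H(0)$ and $H(1)$ are $\pm1$, we have $\sum u=\sum v=0$.

\begin{proof}[Proof of Theorem \ref{thm_mass}]
By the first symmetry in \eqref{eq_action}, we may put
$$U=\sum u^2=\sum v^2,\qquad A=\sum hu=\sum hv,\qquad W=\sum uv .$$
The second symmetry gives $\sum(v-u)^2=\sum v^2$, that is, $U=2W$.

We apply Proposition \ref{prop_reciprocity} with the data of Proposition \ref{prop_unit}. Formula \eqref{eq_linear} reads $\sum(2h+u+2v)=8S_1$, so $\sum h=4S_1$.

At the points $0,1,\infty$, the leading coefficients of $\lambda$ are $16$, $1$, $\frac1{16}$, and those of $1-\lambda$ are $1$, $16$, $-\frac1{16}$. Formula \eqref{eq_mixed} for these two functions gives
$$2A+U+2W=0,\qquad2A+W+2U=-16\log(2)S_1 .$$
Together with $U=2W$, this yields
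$$W=-16\log(2)S_1,\qquad U=-32\log(2)S_1,\qquad A=-U .$$

Formula \eqref{eq_square} reads
$$\sum(2h+u+2v)^2=16S_2-8T-32\log(2)S_1 .$$
The left side is $4\sum h^2+12A+5U+4W=4\sum h^2-5U$. Hence $\sum h^2=4S_2-48\log(2)S_1-2T$. It remains to note that $-2T=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Stickelberger}]
The function $e=h+\frac23(u+v)+\frac13\log2$ on $L$ is invariant under \eqref{eq_action}. So it depends only on the curve $E$. Each $E$ has $6/w_E$ Legendre parameters, whence $\sum_Ew_E^{-1}e(E)^i=\frac16\sum e^i$. Theorem \ref{thm_mass} gives $\sum e=4S_1$ and
$$\sum e^2=\sum h^2-\frac43U+\frac83\log(2)S_1=4S_2-\frac83\log(2)S_1 .$$

Put $Z_i=\sum_{b=1}^{N-1}\B(b/N)\log(b)^i$. We have $Z_0=\frac{1-N}{6N}=0$. The distance from a real number $t$ to the nearest integer is $\frac14-2\B(t)+\frac12\B(2t)$. Take $t=b/N$, multiply by $\log(b)^i$ and sum over $b$. Since $T=0$, we find
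$$2S_1=-\frac32Z_1,\qquad2S_2=-\frac32Z_2-\log(2)Z_1 .$$
Thus $Z_1=-\frac43S_1$ and $Z_2=-\frac43S_2+\frac89\log(2)S_1$. It follows that $\frac16\sum e^i=-\frac12Z_i$ for $i=0,1,2$.

Finally, with $\Delta=[1]-[0]$, we have $[t]\equiv1+t\Delta+\frac{t(t-1)}2\Delta^2$ modulo $J^3$. So the class of an element modulo $J^3$ is determined by its moments of orders $0$, $1$ and $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pointwise}]
Put $\alpha_0=2h+u+2v$, $\alpha_1=2h+2u+v$ and $\alpha_\infty=2h+u+v$. We have $\sum_\sigma z(\sigma)^2=4T$ and $-2T=T$. Propositions \ref{prop_pointwise} and \ref{prop_unit} therefore give
$$\mathcal L\alpha_0=4S_1(u-\log16)+T .$$
The operator $\mathcal L$ commutes with $x\mapsto1-x$, so
$$\mathcal L\alpha_1=4S_1(v-\log16)+T .$$

For a function $f$ on $L$, write $f^*(x)=f(1/x)$. We have $\log(\frac1x-\frac1{x'})=\log(x-x')-u(x)-u(x')$. Since $\sum1=\sum u=0$, this implies
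$$(\mathcal Lf)^*=\mathcal L(f^*)-u\cdot\sum f-\sum f^*u .$$
Take $f=\alpha_1$. Then $f^*=\alpha_\infty$ and $\sum f=8S_1$, while $\sum f^*u=2A+U+W=4S_1\log16$. We obtain
$$\mathcal L\alpha_\infty=4S_1(u+v)+T .$$
The theorem follows from the relations $u=\alpha_1-\alpha_\infty$, $v=\alpha_0-\alpha_\infty$ and $2h=\alpha_\infty-u-v$, together with $\frac12T=-T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_level}]
Apply \eqref{eq_mixed} to the unit $\varphi$ of Proposition \ref{prop_unit_level} and to $f=\theta_{a'}$. By property (c) of the theta function, $l_\cc(f)=0$ unless $a_1'(\cc)=0$. In that case $l_\cc(f)=(c^2-1)\log(1-\zeta^{a_2'(\cc)})$.

Since $a'$ has order $M$, the cusps with $a_1'(\cc)=0$ correspond to the linear forms $\pm s^{-1}\det(\,\cdot\,,a')$, with $s\in(\Z/M\Z)^\times/\pm1$. At the cusp indexed by $s$, we have $a_1(\cc)=\pm\delta s^{-1}$ and $a_2'(\cc)=\pm s$. The signs do not matter, as $D(i)$ and $\log(1-\zeta^s)$ are even functions. After division by $(c^2-1)^2$, formula \eqref{eq_mixed} becomes
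$$2r\sum_{x\in\Sigma}\log g_a(x)\log g_{a'}(x)=\frac M4\sum_{i=0}^{r-1}\ \sum_{s\in(\Z/M\Z)^\times}D(N^i\delta s^{-1})\log(1-\zeta^s).$$
In characteristic $N$ we have $1-\zeta^{Ns}=(1-\zeta^s)^N$, so $\log(1-\zeta^{Ns})=\log(1-\zeta^s)$. The inner sum is therefore independent of $i$. Dividing by $2r$ gives the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DHRV} H. Darmon, M. Harris, V. Rotger and A. Venkatesh, \emph{The derived Hecke algebra for dihedral weight one forms}, Michigan Math. J. 72 (2022).

\bibitem{deShalit} E. de Shalit, \emph{$p$-adic periods and modular symbols of elliptic curves of prime conductor}, Invent. Math. 121 (1995).

\bibitem{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).

\bibitem{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, Princeton University Press, 1985.

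\bibitem{KL} D. Kubert and S. Lang, \emph{Modular units}, Springer, 1981.

\bibitem{LMP} J. Lang, K. M\"uller and B. Palvannan, \emph{A new perspective on the rank of Mazur's Eisenstein Hecke algebra}, arXiv:2605.04195.

\bibitem{Lec} E. Lecouturier, \emph{Higher Eisenstein elements, higher Eichler formulas and rank of Hecke algebras}, Invent. Math. 223 (2021), 485--595. Section numbers refer to arXiv:1709.09114.

\bibitem{LecTalk} E. Lecouturier, \emph{Higher Eisenstein elements in weight $2$ and prime level}, abstract of a lecture at the Institute for Advanced Study, November 2017.

\bibitem{LecMT} E. Lecouturier, \emph{On the Mazur--Tate conjecture for prime conductor and Mazur's Eisenstein ideal}, arXiv:1910.03792.

\bibitem{LW} E. Lecouturier and J. Wang, \emph{On a conjecture of Sharifi and Mazur's Eisenstein ideal}, arXiv:1910.03205.

\bibitem{Mazur} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.

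\bibitem{MW} B. Mazur and A. Wiles, \emph{Analogies between function fields and number fields}, Amer. J. Math. 105 (1983).

\bibitem{Merel} L. Merel, \emph{L'accouplement de Weil entre le sous-groupe de Shimura et le sous-groupe cuspidal de $J_0(p)$}, J. reine angew. Math. 477 (1996).

\bibitem{Serre} J.-P. Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics 117, Springer, 1988.

\bibitem{Sharifi} R. Sharifi, \emph{Massey products and ideal class groups}, J. reine angew. Math. 603 (2007).

\bibitem{Voloch} J. F. Voloch, \emph{Explicit $p$-descent for elliptic curves in characteristic $p$}, Compositio Math. 74 (1990).

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A course of modern analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
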